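# Bounded values by cancellation: short proofs of Sandomirskiy's theorems on repeated games with incomplete information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sandomirskiy proved that almost-fair piecewise repeated games with incomplete information on one side have bounded values. We prove this in half a page from the minimax theorem alone, with a slightly better constant and an explicit strategy. The uninformed player keeps one payoff vector for each of his finitely many optimal strategies and cancels these vectors against each other. We also give a short proof of Sandomirskiy's companion theorem on √N growth. Neither proof uses posterior beliefs, martingales or a recursive formula.

## 1. The theorems

Let $I,J,K$ be finite sets, and let $A^k$, $k\in K$, be real $I\times J$ matrices. Write $\Delta(X)$ for the set of probability distributions on $X$.

A state $k$ is drawn from a prior $p\in\Delta(K)$ and told to Player 1 only. At stages $n=1,\dots,N$, Players 1 and 2 simultaneously choose a row $i_n$ and a column $j_n$. They observe actions but not payoffs. Player 1 maximizes, and Player 2 minimizes, $\mathbb E\sum_{n=1}^N A^k_{i_nj_n}$. The value of this game is $V_N(p)$.

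Put $A^p=\sum_k p_kA^k$. The game is **almost-fair** if the matrix game $A^p$ has value $0$ for every $p$. It is **piecewise** if Player 2's optimal strategy $y^*(p)$ in $A^p$ can be chosen so that $y^*$ takes only a finite number $Q$ of values. Let
$$L=\max_{i,j,k,k'}|A^k_{ij}-A^{k'}_{ij}|.$$

**Theorem 1.** *In an almost-fair piecewise game, for all $p$ and all $N\ge1$,*
$$0\le V_N(p)\le (Q-1)L .$$
*Player 2 guarantees the upper bound with a single strategy that depends on neither $p$ nor $N$.*

**Theorem 2.** *Consider an almost-fair game. Suppose that on some segment $[p',p'']\subseteq\Delta(K)$ Player 2's optimal strategy $y^*(p)$ in $A^p$ is unique and takes infinitely many values. Then there are constants $\gamma,D>0$ such that, for all $p\in\Delta(K)$ and all $N\ge1$,*
$$\gamma\,\big(\min_k p_k\big)\sqrt N\le V_N(p)\le D\sqrt N .$$

These contain Theorems 2.1 and 2.2 of Sandomirskiy [S]. The first is the main result of that paper, where the bound is $QL$.

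## 2. Earlier proofs and what is new

Aumann and Maschler [AM] proved that $V_N=O(\sqrt N)$ in almost-fair games, and Zamir [Z] showed that this order is attained. Examples with bounded values were found by Domansky and Kreps [DK], De Meyer and Marino [DM], and Domansky [D]. The general theorems are due to Sandomirskiy.

I know of two earlier proofs of boundedness, both in [S].

- The first starts from Gensbittel's recursive formula [G], an optimization over martingales of beliefs. It proves a Lipschitz estimate for an auxiliary game in the Kantorovich metric on $\Delta(\Delta(K))$. It then constructs an invariant function of the Shapley operator and applies the comparison argument of [DM].
- The second, in a footnote, is a reduction to the fast-approachability theorem of Perchet and Mannor [PM]. That theorem carries the difficulty, and the constant is left unspecified.

The proof of Theorem 2 in [S] uses Gensbittel's martingale representation, a stopped random walk, Doob's inequality, the concavity of $V_N$, the Shapley–Snow formula, and a uniform stability estimate for optimal strategies.

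**What is new** is the two proofs.

- Theorem 1 is proved by one induction, whose step is one application of the minimax theorem. It also gives the constant $Q-1$ and an explicit strategy. Section 5 shows that the same argument covers compact action sets and games that are not almost-fair, two extensions asked for in [S, §5].
- The lower bound in Theorem 2 is proved by choosing a deterministic sequence of rows along which a vector in the plane gets longer. The only outside results used are the minimax theorem and Baire's theorem on an interval.

**Credit for ideas.** Vector payoffs and the squared-norm potential are Blackwell's [B], and their use in these games goes back to [AM]. Our lower bound runs Blackwell's inequality in reverse. Subtracting a linear relation until one coefficient vanishes is a familiar device, found for example in vector balancing [BG] and in the counting algorithm of Misra and Gries [MG]. Lemma 3 is a special case of strict complementarity [GT]; we include its proof.

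**Notation.** Inequalities between vectors are coordinatewise, and $\|\cdot\|$ is the Euclidean norm. For $i\in I$ and $y\in\Delta(J)$ let
$$a(i,y)=\Big(\sum_j A^k_{ij}y_j\Big)_{k\in K}\in\mathbb R^K .$$
In an almost-fair game,
$$y\text{ is optimal in }A^\pi\iff \pi\cdot a(i,y)\le0\ \text{ for all } i. \tag{1}$$
Given rows $i_1,i_2,\dots$ and mixed actions $y_1,y_2,\dots$, put
$$R_n=\sum_{m=1}^n a(i_m,y_m),\qquad R_0=0.$$
Suppose Player 2 draws each $j_n$ afresh from a mixed action $y_n$ determined by the past. Then the expected total payoff in state $k$ is the expectation of the $k$-th coordinate of $R_N$. So, to prove $V_N\le C$, it suffices for him to keep every coordinate of $R_N$ at most $C$ against every sequence of rows.

## 3. Proof of Theorem 1

Player 1 guarantees $0$ by always playing optimally in $A^k$.

Let $y^1,\dots,y^Q$ be the values of $y^*$. Each is optimal at some prior, so by (1) every vector $a(i,y^q)$ has a nonpositive coordinate. Hence all its coordinates are at most $L$.

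Player 2 keeps *accounts* $s_1,\dots,s_Q\in\mathbb R^K$, initially zero. He maintains three properties after every stage $n$:

- **(a)** each $s_q$ equals $w\,a(i,y^q)$ for some row $i$ and some $w\in[0,1]$, both depending on $q$;
- **(b)** $R_n\le s_1+\dots+s_Q$;
- **(c)** at least one account is zero.

They hold for $n=0$. At stage $n$ he does two things.

**Play.** He picks $q$ with $s_q=0$, plays $y^q$, observes $i_n$, and sets $s_q=a(i_n,y^q)$. This preserves (a). It also preserves (b), because the same vector is added to both sides.

**Cancel.** For every $\pi\in\Delta(K)$, some $y^q$ is optimal in $A^\pi$, and then $\pi\cdot s_q\le0$ by (1) and (a). Thus $\max_\pi\min_q\pi\cdot s_q\le0$. By the minimax theorem there are weights $\lambda_q\ge0$, not all zero, with
$$\lambda_1s_1+\dots+\lambda_Qs_Q\le0 .$$
He scales the weights so that the largest is $1$, and replaces each $s_q$ by $(1-\lambda_q)s_q$. This preserves (a). It preserves (b), because a nonpositive vector is subtracted from the sum of the accounts. It restores (c), because some $\lambda_q$ equals $1$.

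By (a), (b) and (c), every coordinate of $R_N$ is at most $(Q-1)L$. ∎

## 4. Proof of Theorem 2

### Two lemmas about matrix games

**Lemma 3.** *Let $B$ be a matrix game with value $0$ in which Player 2 has a unique optimal strategy $y^*$. Let $S=\{i:(By^*)_i=0\}$. Then Player 1 has an optimal strategy $x$ with $x_i>0$ for all $i\in S$.*

*Proof.* The function $f(y)=\max_i(By)_i$ is positive except at $y^*$. The simplex $\Delta(J)$ is a finite union of polytopes on each of which $f$ is affine. For small $\varepsilon>0$, the inequality
$$f(y)+\varepsilon\sum_{l\in S}(By)_l\ge0$$
holds at all their vertices, since both terms vanish at $y^*$. It therefore holds everywhere. By the minimax theorem, some $\xi\in\Delta(I)$ satisfies $(\xi+\varepsilon\mathbf 1_S)^{\top}By\ge0$ for all $y$. Normalize $\xi+\varepsilon\mathbf 1_S$ to obtain $x$. ∎

**Lemma 4.** *Under the hypotheses of Theorem 2, there are priors $\pi',\pi''$ and a constant $c\in(0,1]$ with the following property. Put*
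$$g(i,y)=\big(\pi'\cdot a(i,y),\ \pi''\cdot a(i,y)\big)\in\mathbb R^2 .$$
*Then for every nonzero $z\ge0$ in $\mathbb R^2$ and every $y\in\Delta(J)$, some row $i$ satisfies*
$$\|z+g(i,y)\|^2\ge\|z\|^2+c .$$

*Proof.* Put $h(i,y)=\big(p'\cdot a(i,y),\ p''\cdot a(i,y)\big)$. Call a set $S\subseteq I$ *null* if there is $y_S\in\Delta(J)$ with $h(i,y_S)=0$ for all $i\in S$. Fix one such $y_S$ for each null set.

The priors in $[p',p'']$ at which one of these finitely many strategies is optimal form a closed set. This set is not the whole segment, because $y^*$ is unique and takes infinitely many values. So there is a closed subsegment $P$ of positive length on which no $y_S$ is optimal.

Fix $\pi\in P$, and let $S=\{i:\pi\cdot a(i,y^*(\pi))=0\}$. If $S$ were null, then $(1-\varepsilon)y^*(\pi)+\varepsilon y_S$ would be optimal in $A^\pi$ for small $\varepsilon>0$: the rows in $S$ would pay $0$, and the others would still pay less than $0$. Uniqueness would give $y_S=y^*(\pi)$, contrary to the choice of $P$. So $S$ is not null.

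Lemma 3 therefore gives a strategy $x$, optimal for Player 1 in $A^\pi$, with $\sum_ix_i\|h(i,y)\|^2>0$ for every $y$. By compactness of $\Delta(J)$, for some integer $m\ge1$,
$$x^{\top}A^\pi y\ge0\quad\text{and}\quad\sum_ix_i\|h(i,y)\|^2\ge\frac1m\qquad\text{for all }y\in\Delta(J). \tag{2}$$

Let $P_m$ be the set of $\pi\in P$ for which some $x\in\Delta(I)$ satisfies (2). These sets cover $P$, and they are closed because $\Delta(I)$ is compact. By Baire's theorem, some $P_m$ contains a segment $[\pi',\pi'']$ with $\pi'\ne\pi''$.

For these two priors, $g$ is the image of $h$ under a fixed invertible linear map of $\mathbb R^2$. So $\|g\|^2\ge\kappa\|h\|^2$ for some $\kappa\in(0,1]$. Put $c=\kappa/m$.

Given a nonzero $z=(z',z'')\ge0$, let $\pi=(z'\pi'+z''\pi'')/(z'+z'')$, and take $x$ as in (2). Then
$$\sum_ix_i\|z+g(i,y)\|^2=\|z\|^2+2(z'+z'')\,x^{\top}A^\pi y+\sum_ix_i\|g(i,y)\|^2\ \ge\ \|z\|^2+c .$$
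Some row does at least as well as this average. ∎

### The lower bound

Rescale the payoffs so that $|A^k_{ij}|\le\frac12$, and apply Lemma 4. Fix $N$ and an arbitrary strategy $\tau$ of Player 2. We construct a deterministic sequence of rows, starting from the point $z_0=(\sqrt N,\sqrt N)$.

Given $i_1,\dots,i_{n-1}$, let $y_n$ be the distribution of $j_n$ under $\tau$ when Player 1 plays these rows regardless of what Player 2 does. This distribution does not depend on the state. Use Lemma 4 to choose $i_n$ so that $z_n=z_{n-1}+g(i_n,y_n)$ satisfies $\|z_n\|^2\ge\|z_{n-1}\|^2+c$.

Stop at the first time $T$ at which either $z_T$ has a negative coordinate or $T=N$. Then $\|z_T\|^2\ge2N+cT$. We claim that some coordinate of $z_T$ is at least $\sqrt{(1+c/2)N}$.

- If $z_T\ge0$, then $T=N$, and the larger coordinate has square at least $(2N+cN)/2$.
- Otherwise one coordinate is negative. Both are at least $-\frac12$, because $z_{T-1}\ge0$. So the other coordinate has square at least $2N-\frac14\ge(1+c/2)N$, and must be positive.

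Put $\gamma=\sqrt{1+c/2}-1$. Since $z_T=z_0+(\pi'\cdot R_T,\ \pi''\cdot R_T)$, one of $\pi'\cdot R_T$ and $\pi''\cdot R_T$ is at least $\gamma\sqrt N$. Hence, for some state $k$, the $k$-th coordinate of $R_T$ is at least $\gamma\sqrt N$.

Player 1 now replies to $\tau$ as follows. In state $k$ he begins with $i_1,\dots,i_T$, which earns at least $\gamma\sqrt N$ in expectation. At all later stages, and throughout in all other states, he plays optimally in the true matrix, which earns at least $0$. His expected payoff is at least $p_k\gamma\sqrt N$. Since $\tau$ was arbitrary, $V_N(p)\ge\gamma(\min_kp_k)\sqrt N$.

### The upper bound

This part is classical [B, AM]. Let $D=\max_{i,y}\|a(i,y)\|$, and let $R^+$ denote the coordinatewise positive part of $R$.

At stage $n$, Player 2 plays an optimal strategy in $A^\pi$, where $\pi$ is proportional to $R_{n-1}^+$. If $R^+_{n-1}=0$, he plays arbitrarily. By (1), $R_{n-1}^+\cdot a(i_n,y_n)\le0$, so
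$$\|R_n^+\|^2\le\|R_{n-1}^++a(i_n,y_n)\|^2\le\|R_{n-1}^+\|^2+D^2 .$$
Every coordinate of $R_N$ is therefore at most $D\sqrt N$. ∎

## 5. Two extensions of Theorem 1

**Compact sets of states and actions.** Theorem 1 holds when $I,J,K$ are compact metric spaces and $A$ is continuous. The case of compact $K$ and finite $I,J$ is in [S].

The accounts are now continuous functions on $K$. The convex set
$$\Big\{\Big(\int s_q\,d\pi\Big)_{q=1}^Q:\ \pi\in\Delta(K)\Big\}\subseteq\mathbb R^Q$$
misses the open positive orthant, and a separating hyperplane supplies the weights $\lambda_q$. The admissible weight vectors with sum $1$ form a nonempty compact set, whose graph as a function of the accounts is closed. Choosing the lexicographically least such vector, and always playing the first zero account, therefore gives a Borel strategy. The rest of Section 3 is unchanged.

**Games that are not almost-fair.** Consider any finite piecewise game. Let $u(p)$ be the value of $A^p$, let $\operatorname{Cav}u$ be its least concave majorant, and let $W=\max A^k_{ij}-\min A^k_{ij}$. Then
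$$0\le V_N(p)-N\operatorname{Cav}u(p)\le(Q-1)W .$$

The left inequality is due to Aumann and Maschler [AM]. For the right one, discard the states with $p_k=0$. Take a supporting hyperplane of $\operatorname{Cav}u$ at $p$, given by $b\in\mathbb R^K$ with $p\cdot b=\operatorname{Cav}u(p)$ and $\pi\cdot b\ge u(\pi)$ for all $\pi$.

For every $\pi$, some $q$ satisfies $\pi\cdot(a(i,y^q)-b)\le0$ for all $i$. Each coordinate of $a(i,y^q)-b$ is at most $W$, because $b_k$ is at least the value of $A^k$. Running Section 3 with $a-b$ in place of $a$ bounds every coordinate of $R_N-Nb$ by $(Q-1)W$. Averaging over the state gives the claim.
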